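\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\E}{\mathcal E}
\newcommand{\dbarb}{\overline\partial_b}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short solution of the Kohn Laplacian]{A short solution of the Kohn Laplacian on asymptotically flat CR 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hat X$ be a compact embeddable strongly pseudoconvex CR manifold of dimension three, and let $\Box_b$ be the Kohn Laplacian of an asymptotically flat blow-up of $\hat X$ at a point $p$. Hsiao and Yung proved that $\Box_b$ annihilates a function with a prescribed expansion at $p$. This is the analytic input to the CR positive mass theorem of Cheng, Malchiodi and Yang.

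We give a short proof of their theorem. After conjugation by a CR function, the solution comes from the Riesz representation theorem, and all of its pointwise estimates come from iterating one identity, a form of the Leibniz rule. We quote only classical facts about the smooth operator $\dbarb$ on $\hat X$. The same method recovers the closed range and regularity theorems of Hsiao and Yung for the weighted Kohn Laplacian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation: the CR positive mass theorem}

Take a compact pseudohermitian $3$-manifold with positive conformal sublaplacian, remove a point $p$, and multiply the contact form by the square of the Green's function with pole at $p$. The result is a non-compact manifold whose end resembles the Heisenberg group. Cheng, Malchiodi and Yang \cite{CMY} attach a mass to this end and compute it by an integral formula; see \cite{Cheng} for a recent survey. The formula involves an auxiliary function $\beta$ with a prescribed expansion at $p$, and one of its terms is a negative multiple of $\int|\Box_b\beta|^2$. To show that the mass is non-negative, they need to choose $\beta$ with $\Box_b\beta=0$.

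The usual $L^2$ theory does not provide such a $\beta$, because $\Box_b$ need not have closed range on the blow-up. Hsiao and Yung treated the model case of the Heisenberg group in \cite{HY13}, and the general case in \cite{HY15} by a weighted $L^2$ theory. In \cite{HY19} they gave a second proof, based on $L^p$ theory, which they describe as slightly simpler. The purpose of this paper is to prove their theorem directly, in a few pages.

\subsection{The main result}

Let $\hat X$ be a compact orientable strongly pseudoconvex CR manifold of dimension $3$ that is CR embeddable in some $\mathbb C^N$. Fix $p\in\hat X$ and put $X=\hat X\setminus\{p\}$. As in \cite{CMY,HY15}, we work with a contact form $\hat\theta$ that admits CR normal coordinates $(z,t)$ centered at $p$. Put
\[
q=|z|^2+it,\qquad \rho=|q|^{1/2}
\]
near $p$, and extend $\rho$ to a positive smooth function on $X$. The only property of the coordinates that we use is that $T^{1,0}\hat X$ has a unit section near $p$ of the form
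\begin{equation}\label{eq:Z}
Z=\partial_z-i\bar z\,\partial_t+O(\rho^4)\partial_z+O(\rho^4)\partial_{\bar z}+O(\rho^5)\partial_t,
\end{equation}
with smooth coefficients.

Fix finitely many smooth vector fields on $\hat X$ that span the contact distribution, and let $\nabla^l$ stand for any product of $l$ of them. For $\mu\in\mathbb R$ define the Fr\'echet space
\[
\E^\mu=\{f\in C^\infty(X):\ \sup\nolimits_X\rho^{l-\mu}|\nabla^lf|<\infty\text{ for all }l\ge0\}.
\]
This is the space $\E(\hat\rho^\mu)$ of \cite{HY15}. Let $G\in C^\infty(X)$ be a positive function with
\begin{equation}\label{eq:G}
G-\frac1{2\pi}\rho^{-2}\in\E^0.
\end{equation}
(In \cite{HY15} this difference is assumed to be a constant plus an element of $\E^1$.) Let $\Box_b$ be the Kohn Laplacian on functions of the pseudohermitian manifold $(X,\theta)$, where $\theta=G^2\hat\theta$. Finally, let $\chi$ be a smooth cut-off function, supported in the coordinate chart and equal to $1$ near $p$, and let
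\[
\tilde\beta=\chi\,\frac{i\bar z}{\bar q}+\beta_1,\qquad\beta_1\in\E^1.
\]
In \cite{CMY} the term $\beta_1$ is chosen so that $\Box_b\tilde\beta\in\E^4$. The following theorem therefore contains \cite[Theorem 1.1]{HY15}.

\begin{thm}\label{thm:main}
Suppose that $F:=\Box_b\tilde\beta$ belongs to $\E^{3+\delta}$ for all $0<\delta<1$. Then there is a function $u$, belonging to $\E^{1+\delta}$ for all $0<\delta<1$, such that
\[
\Box_bu=F\quad\text{on }X.
\]
\end{thm}

The function $\beta=\tilde\beta-u$ is the one required in \cite{CMY}.

\begin{cor}
Under the same hypothesis, there is $\beta\in\E^{-1}$ with $\Box_b\beta=0$ and $\beta-\tilde\beta\in\E^{1+\delta}$ for all $0<\delta<1$.
\end{cor}

Hsiao and Yung deduce Theorem~\ref{thm:main} from three theorems on the weighted Kohn Laplacian $G^2\Box_b$. We do not need those theorems, but they follow quickly from our method, and we prove them in the appendix.

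\subsection{The strategy}

Write $D=\dbarb$. Let $D^*$ be its formal adjoint for the smooth contact form $\hat\theta$ and the volume form $\hat m=\hat\theta\wedge d\hat\theta$. Passing from $\hat\theta$ to $\theta$ multiplies the volume form by $G^4$ and the inner product on $(0,1)$ forms by $G^{-2}$. Hence
\begin{equation}\label{eq:box}
\Box_b=G^{-4}D^*G^2D.
\end{equation}
Following \cite{HY15}, we first cancel the pole of $G$ with a CR function.

\begin{thm}\label{thm:psi}
There is $\psi\in C^\infty(X)$ such that $D\psi=0$ and $\re\psi>0$ on $X$, and $\psi=q(1+\E^2)$ near $p$.
\end{thm}

In particular $\psi\in\E^2$ and $\psi^{-1}\in\E^{-2}$. Put $w=G^2|\psi|^2$. This function is positive on $X$, and $w=(2\pi)^{-2}+\E^2$ by \eqref{eq:G}. Therefore
\begin{equation}\label{eq:w}
w,\ w^{-1}\in\E^0,\qquad a:=Dw\in\E^1.
\end{equation}
On $X$, the operator $D$ commutes with multiplication by $\psi$, and so $D^*$ commutes with multiplication by $\ol\psi$. Thus \eqref{eq:box} gives
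\begin{equation}\label{eq:conj}
\ol\psi\,G^4\,\Box_b(\psi v)=D^*(wDv),\qquad v\in C^\infty(X).
\end{equation}

Let $P$ be the Szeg\H{o} projection of $(\hat X,\hat\theta)$. It acts on distributions on $\hat X$, and in particular on $\E^{-3}\subset L^1(\hat m)$. We will prove the following two statements.

\begin{thm}\label{thm:solve}
Suppose that $h\in\E^{-3+\delta}$ for all $0<\delta<1$, and that $Ph=0$. Then there is a function $v$, belonging to $\E^{-1+\delta}$ for all $0<\delta<1$, such that $D^*(wDv)=h$ on $X$.
\end{thm}

\begin{thm}\label{thm:orth}
For $F$ as in Theorem~\ref{thm:main}, we have $P(\ol\psi\,G^4F)=0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorems~\ref{thm:psi}--\ref{thm:orth}]
The function $h=\ol\psi\,G^4F$ lies in $\E^{-3+\delta}$ for all $0<\delta<1$, and $Ph=0$. Take $v$ from Theorem~\ref{thm:solve} and put $u=\psi v$. Then $u\in\E^{1+\delta}$ for all $0<\delta<1$, and $\Box_bu=F$ by \eqref{eq:conj}.
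\end{proof}

\subsection{Outline of the proofs, and earlier work}

The difficulty lies in Theorem~\ref{thm:solve}: the operator $D^*wD$ is not hypoelliptic, and $w$ is not smooth at $p$. In \cite{HY15}, the operator $w^{-1}D^*wD$ is regarded as a perturbation of $D^*D$. The perturbation is made small by a cut-off and inverted by a Neumann series. Controlling that series in every seminorm of $\E^\mu$ takes a two-parameter family of singular integrals and a double induction \cite[\S3]{HY15}. The error from the cut-off takes a further family of Kohn Laplacians \cite[\S8]{HY15}. The proof in \cite{HY19} also passes through two non-standard Kohn Laplacians.

We use instead the positivity of $w$, which gives an $L^2$ solution $v$ at once. Let $K$ be the partial inverse of $D$, and let $Q$ be the orthogonal projection onto $\Ker D^*$. Applying $Q$ to the Leibniz rule $D(wv)=wDv+av$ leads to
\begin{equation}\label{eq:key}
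v=Kw^{-1}\bigl(K^*h-Q(av)\bigr).
\end{equation}
The right side has one more derivative than $v$, so induction gives all the estimates. Since $v$ is already known to exist, nothing has to be small and no series has to be summed.

The Leibniz device is familiar from the theory of the Bergman projection, where it expresses commutators through a solution operator for $\ol\partial$; see \cite{CD,Has}. Charpentier, Dupain and Mounkaila \cite{CDM} use an identity of the same kind to compare weighted Bergman projections. Our contribution is to apply it to $(0,1)$ forms and to the singular weight $w$, where it replaces the whole perturbation argument.

Several other ideas come from \cite{HY15}. They are the conjugation \eqref{eq:conj}, the use of the Szeg\H{o} projection to produce $1/\psi$, the splitting into near and far parts in Lemma~\ref{lem:map}, and the regularization $\psi+\varepsilon$ in the proof of Theorem~\ref{thm:orth}. We do not ask $\psi$ to be smooth at $p$, and this removes the formal power series and the Borel summation of \cite[\S4]{HY15}. Both \cite{HY15} and \cite{HY19} also derive estimates for the smooth operator on $\hat X$. We quote such estimates from the older literature, and claim no simplification of that theory.

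\subsection{Notation and conventions}

Lebesgue spaces and the inner product $(\cdot|\cdot)$ refer to $\hat m$ and $\hat\theta$ unless another measure is shown. We use the same symbols for spaces of functions and of $(0,1)$ forms, the latter being defined through finitely many smooth local frames on $\hat X$. Integrable functions on $X$ are regarded as distributions on $\hat X$. Inside a formula, $\E^\mu$ denotes some element of that space.

We have $\E^\mu\E^\nu\subset\E^{\mu+\nu}$, and $\nabla$, $D$, $D^*$ map $\E^\mu$ to $\E^{\mu-1}$. By \eqref{eq:Z} and Taylor's formula, a smooth function on $\hat X$ that is $O(\rho^k)$ lies in $\E^k$. A smooth function on $X$ lies in $\E^\mu$ if near $p$ it is homogeneous of degree $\mu$ under the dilations $(z,t)\mapsto(rz,r^2t)$.

Section~\ref{sec:smooth} states the classical results that we quote, and Section~\ref{sec:map} transfers them to weighted spaces. Sections~\ref{sec:psi}, \ref{sec:solve} and \ref{sec:orth} prove Theorems~\ref{thm:psi}, \ref{thm:solve} and \ref{thm:orth}. The appendix is not used in the proof of Theorem~\ref{thm:main}.

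\section{Classical properties of $\dbarb$ on $\hat X$}\label{sec:smooth}

Nothing in this section involves $p$, $G$ or $w$. Let $d$ be the Carnot--Carath\'eodory distance on $\hat X$, capped at $1$. Its balls of radius $r$ have volume $O(r^4)$ \cite{NSW}. Let $S^k$ be the Folland--Stein space, with norm $\sum_{l\le k}\norm{\nabla^lu}_{L^2}$.

Let $\Psi_H^m$ denote the Heisenberg pseudodifferential operators of order $m$ \cite{BG,Ponge}. They act continuously on smooth sections and on distributions. Orders add under composition and are preserved by adjoints, and $\nabla$, $D$, $D^*$ have order $1$. An operator $T\in\Psi_H^{-j}$, with $j=0$ or $1$, has the following properties.
\begin{enumerate}[(a)]
\item $T\colon S^k\to S^{k+j}$ is bounded for every integer $k\ge0$ \cite[Propositions 5.5.5 and 5.5.8]{Ponge}.
\item The kernel of $T$ is smooth off the diagonal, where
\[
|\nabla_x^lT(x,y)|\le C_l\,d(x,y)^{j-4-l},\qquad l\ge0.
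\]
If $j=1$, then $T$ is given by integration against this integrable kernel. See \cite[\S15]{BG} or \cite[\S3.1]{Ponge}.
\end{enumerate}

Extend $D$ to a closed operator on $L^2$ with maximal domain. Embeddability enters only through the next theorem. Its first assertion is due to Kohn \cite{Kohn}. The second is due to Beals and Greiner \cite[Theorem 25.20 and Corollary 25.67]{BG}; see also \cite[\S5]{Tak} for this formulation.

\begin{thm}\label{thm:classical}
The operator $D$ has closed range in $L^2$, and the partial inverse $\hat N$ of $D^*D$ belongs to $\Psi_H^{-2}$.
\end{thm}

Recall that $P$ and $Q$ are the orthogonal projections onto $\Ker D$ and $\Ker D^*$. The partial inverses of $D$ and $D^*$ are $K=\hat ND^*$ and $K^*=D\hat N$, and
\begin{equation}\label{eq:hodge}
\begin{gathered}
KD=D^*K^*=I-P,\qquad DK=I-Q,\\
DP=0,\qquad PD^*=0,\qquad QD=0,\qquad D^*Q=0.
\end{gathered}
\end{equation}
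Hence $K,K^*\in\Psi_H^{-1}$ and $P,Q\in\Psi_H^0$, and \eqref{eq:hodge} holds on distributions on $\hat X$.

\section{A weighted mapping property}\label{sec:map}

To run an induction on the number of derivatives, we need a version of $\E^\mu$ with finite regularity. For $0<r\le\max\rho$, let $A_r=\{r\le\rho\le2r\}$. This set has volume $O(r^4)$. Let $W^k_\mu$ be the space of distributions $u$ on $X$ with
\[
\norm u_{k,\mu}:=\sup_r\sum_{l\le k}r^{l-\mu-2}\norm{\nabla^lu}_{L^2(A_r)}<\infty.
\]
These spaces shrink as $k$ or $\mu$ increases, and $\E^\nu W^k_\mu\subset W^k_{\mu+\nu}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L1}
\norm u_{L^1(A_r)}\lesssim r^{\mu+4}\norm u_{0,\mu}.
\end{equation}
Summing over dyadic $r$ shows that $W^0_\mu\subset L^1$ for $\mu>-4$. Likewise $W^0_\mu\subset L^2\subset W^0_{-2}$ for $\mu>-2$. Moreover
\begin{equation}\label{eq:sob}
\E^\mu=\bigcap_{k\ge0}W^k_\mu\quad\text{as Fr\'echet spaces.}
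\end{equation}
Indeed, for small $r$, dilate $A_r$ to the shell $\{1\le|q|^{1/2}\le2\}\subset\mathbb R^3$. By \eqref{eq:Z}, the field $rZ$ then converges smoothly to $Z_0=\partial_z-i\bar z\partial_t$ as $r\to0$. The fields $Z_0$, $\ol Z_0$, $[Z_0,\ol Z_0]$ form a frame. So the embedding $H^2\subset L^\infty$ on the shell gives, uniformly in $r$,
\[
\sup_{A_r}|u|\lesssim\sum_{l\le4}r^{l-2}\norm{\nabla^lu}_{L^2(A_r)}.
\]
Apply this to each derivative of $u$, and use the same embedding away from $p$. This proves one inclusion in \eqref{eq:sob}, and the other is immediate.

The first lemma says that first order equations extend across $p$.

\begin{lem}\label{lem:remove}
Let $u\in W^0_{-2}$ and $f\in L^1$. If $Du=f$ in the sense of distributions on $X$, then $Du=f$ on $\hat X$. The same holds for $D^*$.
\end{lem}

\begin{proof}
Let $\eta_r=\eta(\rho/r)$, where $\eta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Then $D(\eta_ru)=\eta_rf+[D,\eta_r]u$ on $\hat X$. By \eqref{eq:L1}, the last term has $L^1$ norm at most $Cr^{-1}\norm u_{L^1(A_r)}=O(r)$. Let $r\to0$. The proof for $D^*$ is identical.
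\end{proof}

The second lemma is the only singular integral estimate that we have to prove.

\begin{lem}\label{lem:map}
Let $T\in\Psi_H^{-j}$ with $j=0$ or $1$, and let $-4<\mu<-j$. Then $T\colon W^k_\mu\to W^{k+j}_{\mu+j}$ is bounded for every $k\ge0$. Consequently $T\colon\E^\mu\to\E^{\mu+j}$ is continuous.
\end{lem}

\begin{proof}
Let $\norm u_{k,\mu}\le1$. We claim that
\begin{equation}\label{eq:goal}
\norm{\nabla^lTu}_{L^2(A_r)}\lesssim r^{\mu+j+2-l},\qquad0\le l\le k+j.
\end{equation}
Fix $\phi\in C_0^\infty(1/4,8)$ with $\phi=1$ on $[1/2,4]$. Write $u=u_1+u_2$, where $u_1=\phi(\rho/r)u$.

We have $\norm{u_1}_{S^l}\lesssim r^{\mu+2-l}$ for $l\le k$. So property (a) gives \eqref{eq:goal} for $u_1$ whenever $l\ge j$. In the remaining case $j=1$, $l=0$, we use
\[
\sup_x\int_{\rho(y)\le8r}d(x,y)^{-3}\,\hat m(y)\lesssim r,
\]
which follows on splitting the integral at $d(x,y)=r$. By (b) and Schur's test, $\norm{Tu_1}_{L^2(A_r)}\lesssim r\norm{u_1}_{L^2}\lesssim r^{\mu+3}$, as required.

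Since $\nabla\rho$ is bounded, for $x\in A_r$ and $y$ in the support of $u_2$ we have
\[
d(x,y)\gtrsim|\rho(x)-\rho(y)|\gtrsim r+\rho(y).
\]
Hence (b) and \eqref{eq:L1} give
\[
|\nabla^lTu_2(x)|\lesssim\sum_{s\in2^{\mathbb Z}}(r+s)^{j-4-l}s^{\mu+4}\lesssim r^{\mu+j-l}.
\]
The sum over $s\le r$ converges because $\mu>-4$, and the sum over $s>r$ converges because $\mu+j<0$. Integrating over $A_r$ completes the proof of \eqref{eq:goal}.

It remains to see that the distribution $Tu$ has no part supported at $p$. Take $-4<\mu'<\mu$. As $\varepsilon\to0$, the truncations $u^\varepsilon=1_{\{\rho>\varepsilon\}}u\in L^2$ tend to $u$ in $W^0_{\mu'}$. By the estimate just proved, the $L^2$ sections $Tu^\varepsilon$ converge in $W^0_{\mu'+j}\subset L^1$. Their limit as distributions is $Tu$, so $Tu\in L^1$.
\end{proof}

\section{The CR function $\psi$}\label{sec:psi}

\begin{proof}[Proof of Theorem~\ref{thm:psi}]
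Since $\ol Z_0q=0$, formula \eqref{eq:Z} gives $\ol Zq\in\E^5$ near $p$. So the form $\gamma=D(\chi/q)$, computed on $X$, lies in $\E^1$. As $\chi/q\in\E^{-2}$, Lemma~\ref{lem:remove} shows that $D(\chi/q)=\gamma$ on $\hat X$. Put $b=K\gamma$. By \eqref{eq:hodge},
\[
\chi/q-b=P(\chi/q),
\]
and this function is annihilated by $D$.

The form $\gamma$ is bounded and is smooth on $X$, so the same is true of $b$, by (b) and Lemma~\ref{lem:map}. Applying that lemma to $\nabla K\in\Psi_H^0$ and $\gamma\in\E^{-1}$ gives $\nabla b\in\E^{-1}$. Thus $b\in\E^0$.

Since $\re(1/q)\ge0$, the real part of $\chi/q-b$ is bounded below on $X$. Choose a constant $C$ with $\re(\chi/q-b+C)\ge1$, and set
\[
\psi=(\chi/q-b+C)^{-1}.
\]
Then $D\psi=0$ and $\re\psi>0$ on $X$. Near $p$ we have $\psi=q\,(1+q(C-b))^{-1}=q(1+\E^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:solve}}\label{sec:solve}

We first find a solution in $L^2$. Put $\xi=K^*h$. By Lemma~\ref{lem:map}, $\xi\in\E^{-2+\delta}\subset L^2$ for all $0<\delta<1$. From $K^*=D\hat N$, $Ph=0$ and \eqref{eq:hodge}, we get $Q\xi=0$ and $D^*\xi=h$.

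The function $w$ lies between two positive constants. So $(w\,\cdot\,|\,\cdot)$ is an equivalent inner product on the closed subspace $\Ran D=\Ker Q$ of $L^2$. The Riesz representation theorem gives $\alpha\in\Ran D$ with $w\alpha-\xi\perp\Ran D$. Since $Q\xi=0$, this means
\begin{equation}\label{eq:riesz}
w\alpha=\xi+Q(w\alpha).
\end{equation}
Put $v=K\alpha\in L^2$. Then $Dv=\alpha$, and applying $D^*$ to \eqref{eq:riesz} gives $D^*(wDv)=h$.

We now prove the estimates. For any $f\in L^2$ with $Df\in L^2$, the Leibniz rule
\begin{equation}\label{eq:leibniz}
D(wf)=wDf+af
\end{equation}
holds on $X$, and hence on $\hat X$ by Lemma~\ref{lem:remove}. Take $f=v$ and apply $Q$. Since $QD=0$, we find $Q(w\alpha)=-Q(av)$. Substituting in \eqref{eq:riesz} yields the identity \eqref{eq:key}:
\[
v=K\alpha=Kw^{-1}\bigl(\xi-Q(av)\bigr).
\]

Fix $0<\delta<1$, and suppose that $v\in W^k_{-2}$. This holds for $k=0$, because $v\in L^2$. By \eqref{eq:w}, we have $av\in W^k_{-1}\subset W^k_{-2+\delta}$. Lemma~\ref{lem:map} for $Q$ then shows that $w^{-1}(\xi-Q(av))\in W^k_{-2+\delta}$. Lemma~\ref{lem:map} for $K$ gives
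\[
v\in W^{k+1}_{-1+\delta}\subset W^{k+1}_{-2}.
\]
By induction and \eqref{eq:sob}, $v\in\E^{-1+\delta}$. The function $v$ does not depend on $\delta$, so the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:orth}}\label{sec:orth}

Let $h=\ol\psi\,G^4F\in\E^{-3}$. By \eqref{eq:box}, $h=D^*(\ol\psi\,G^2D\tilde\beta)$ on $X$. A direct computation gives $\ol Z_0(i\bar z/\bar q)=-iq/\bar q^{\,2}$. By \eqref{eq:Z} and $\beta_1\in\E^1$, it follows that $\ol Z\tilde\beta=-iq/\bar q^{\,2}+\E^0$ near $p$. There we also have $G^2=(4\pi^2q\bar q)^{-1}(1+\E^2)$ and $\ol\psi=\bar q(1+\E^2)$. Hence
\[
\ol\psi\,G^2\,\ol Z\tilde\beta=-\frac i{4\pi^2}\,\ol\psi^{\,-2}+\E^{-2}\quad\text{near }p.
\]
Choose a smooth $(0,1)$ form $\sigma$ on $\hat X$ with $\sigma(\ol Z)=-i/(4\pi^2)$ near $p$. Then $\ol\psi\,G^2D\tilde\beta=\ol\psi^{\,-2}\sigma+e$ with $e\in\E^{-2}$, and so
\[
h=\ol\psi^{\,-2}D^*\sigma+D^*e\quad\text{on }X.
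\]
Both $h$ and $D^*e$ lie in $\E^{-3}\subset L^1$. Therefore $\ol\psi^{\,-2}D^*\sigma\in L^1$ as well.

For $\varepsilon>0$ we have $|\psi+\varepsilon|\ge\max(|\psi|,\varepsilon)$, because $\re\psi>0$. Put
\[
h_\varepsilon:=(\ol\psi+\varepsilon)^{-2}D^*\sigma+D^*e=D^*\bigl((\ol\psi+\varepsilon)^{-2}\sigma+e\bigr).
\]
The second equality holds on $X$, and hence on $\hat X$ by Lemma~\ref{lem:remove}. Since $PD^*=0$, we get $Ph_\varepsilon=0$. By dominated convergence, $h_\varepsilon\to h$ in $L^1$ as $\varepsilon\to0$. As $P$ is continuous on distributions, $Ph=0$. \qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{Appendix: The weighted Kohn Laplacian}

Let $m_1=G^2\hat m$. Let $D_1$ be the maximal extension of $\dbarb$ on $X$ between the $L^2(m_1)$ spaces of functions and of $(0,1)$ forms, with pointwise norms given by $\hat\theta$. The weighted Kohn Laplacian is the self-adjoint operator $\Box_{b,1}=D_1^*D_1$. As a differential operator it equals $G^2\Box_b$. We now recover Theorems 1.3--1.5 of \cite{HY15}.

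\begin{thm}\label{thm:weighted}
The operator $\Box_{b,1}$ has closed range in $L^2(m_1)$. For $0<\delta<2$, the orthogonal projection $\Pi$ onto its kernel and its partial inverse $N$ extend to continuous maps
\[
\Pi\colon\E^{-2+\delta}\to\E^{-2+\delta},\qquad N\colon\E^{-2+\delta}\to\E^\delta,
\]
and $\Box_{b,1}N+\Pi=I$ on $\E^{-2+\delta}$. For $F$ as in Theorem~\ref{thm:main}, we have $\Pi(G^2F)=0$.
\end{thm}

Put $R=I-Q$. For $E=P$ or $E=R$, let $E_w$ be the projection onto $\Ran E$ that is orthogonal in $L^2(w\hat m)$. We compare $E_w$ with $E$ through a pair of adjoint identities, in the manner of Kerzman and Stein \cite{KS}.

\begin{lem}\label{lem:proj}
For $-4<\mu<0$, the projections $P_w$ and $R_w$ extend to continuous maps $\E^\mu\to\E^\mu$. The extensions agree for different $\mu$.
\end{lem}

\begin{proof}
Let $H=(I-E)wE$. By \eqref{eq:hodge} and \eqref{eq:leibniz},
\[
H=KDwP=KaP\ \text{ if }E=P,\qquad H=QwDK=-QaK\ \text{ if }E=R.
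\]
By \eqref{eq:w} and Lemma~\ref{lem:map}, both $H$ and $H^*$ are therefore bounded from $W^k_\nu$ to $W^{k+1}_{\nu+2}$ for $-4<\nu<-2$.

The relations $EE_w=E_w$ and $EwE_w=Ew$ give the first of the following identities on $L^2$. The second is its adjoint in $L^2(w\hat m)$.
\[
E_w=w^{-1}Ew+w^{-1}HE_w,\qquad E_w=E+E_ww^{-1}H^*.
\]

Let $-2<\mu<0$. Then $E_w$ maps $\E^\mu\subset L^2$ continuously into $L^2\subset W^0_{\mu-2}$. If it maps $\E^\mu$ continuously into $W^k_{\mu-2}$, the first identity shows that it does so into $W^{k+1}_\mu\subset W^{k+1}_{\mu-2}$. By induction, $E_w$ is continuous on $\E^\mu$.

If $-4<\mu\le-2$, then $H^*$ maps $\E^\mu$ continuously into $\E^\nu$ for some $-2<\nu<0$. The right side of the second identity is then the required extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Multiplication by $\psi$ is unitary from $L^2(w\hat m)$ onto $L^2(m_1)$. By Lemma~\ref{lem:remove}, it carries the closed operator $D$ to $D_1$. So $D_1$ has closed range by Theorem~\ref{thm:classical}, and hence so does $D_1^*D_1$. It also follows that $\psi^{-1}\Box_{b,1}\psi=w^{-1}D^*wD$ as self-adjoint operators on $L^2(w\hat m)$.

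For $f\in L^2$, the function $h=w(I-P_w)f$ satisfies $Ph=0$. The $L^2$ construction of Section~\ref{sec:solve} applies to it, with $\alpha=R_ww^{-1}K^*h$. It gives $w^{-1}D^*wD(K\alpha)=(I-P_w)f$. Consequently
\[
\psi^{-1}\Pi\psi=P_w,\qquad
\psi^{-1}N\psi=(I-P_w)KR_ww^{-1}K^*w(I-P_w).
\]
By Lemmas~\ref{lem:map} and \ref{lem:proj}, these operators map $\E^{-4+\delta}$ continuously to $\E^{-4+\delta}$ and to $\E^{-2+\delta}$ respectively. This proves the mapping properties of $\Pi$ and $N$.

The cut-offs $\eta_r$ show that $C_0^\infty(X)$ is dense in $\E^\mu$ for the topology of $\E^{\mu'}$ whenever $\mu'<\mu$. So the identity $\Box_{b,1}N+\Pi=I$ persists on $\E^{-2+\delta}$. Likewise, the $L^2$ identity $P_ww^{-1}=P_ww^{-1}P$ persists on $\E^{-3}$. Taking $h=\ol\psi\,G^4F$ and using Theorem~\ref{thm:orth}, we obtain
\[
\Pi(G^2F)=\psi P_ww^{-1}h=\psi P_ww^{-1}Ph=0.\qedhere
\]
\end{proof}

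\end{document}
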